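\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{maintheorem}[prop]{Main Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{construction}[prop]{Construction}
\newtheorem{recoll}[prop]{Recollection}
\newtheorem{notation}[prop]{Notation}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\hDR}{\widehat{\mathrm{DR}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Bc}{\mathrm{Bar}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Ch}{\mathrm{Ch}}
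\newcommand{\Perf}{\underline{\mathrm{Perf}}}
\newcommand{\Vect}{\underline{\mathrm{Vect}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dL}{\mathbb{L}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\dq}{/\!\!/}
\setlist[enumerate]{label=(\arabic*)}

\title{$(-1)$-Shifted Darboux theorem without infinitesimal structures in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu proved a Darboux theorem in characteristic $p>2$ for those $(-1)$-shifted symplectic forms that lift to infinitesimal cohomology. We treat arbitrary de Rham forms, for every prime $p$.

Such a form is locally that of a critical locus, of the zero locus of a closed $1$-form, or of an intersection of two smooth Lagrangians, if and only if its class lies locally in step $0$, $1$, or $2$ of the conjugate filtration, respectively. These conditions are needed even to describe the underlying scheme. In particular, in every positive characteristic there is a finite $(-1)$-shifted symplectic scheme that is not a Lagrangian intersection.

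As an application, the moduli stack of perfect complexes on any projective Calabi--Yau $3$-fold over an algebraically closed field of characteristic $p$ is locally a Lagrangian intersection. It is cut out by a closed $1$-form if the Hasse invariant vanishes, and by multiplicative equations in a torus otherwise.
\end{abstract}

\section{Introduction}

There are three nested classes of basic $(-1)$-shifted symplectic derived schemes: critical loci of functions, zero loci of closed $1$-forms, and intersections of two Lagrangians in a smooth symplectic variety. Pantev--To\"en--Vaqui\'e--Vezzosi asked whether the last two classes account locally for all the resulting obstruction theories \cite[\S3.2]{PTVV}. In characteristic $0$, Brav--Bussi--Joyce proved that the first class is already enough \cite{BBJ}. See also \cite{BG}, and \cite{BBBJ} for Artin stacks.

Fu carried this theorem over to fields of characteristic $p>2$ under an extra hypothesis \cite[Main Theorem 1.4]{Fu}. The form has to lift to Antieau's derived infinitesimal cohomology \cite{Ant}, and the lift is matched with the form of a critical locus up to a jet-Frobenius residue. Whether the form on the moduli of sheaves on a Calabi--Yau $3$-fold has such a lift is left open there. Here we drop the hypothesis and determine exactly which forms belong locally to each of the three classes.

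\paragraph{The level of a closed form.}
Let $B$ be a simplicial commutative algebra over an $\bF_p$-algebra $k$. Its derived de Rham complex $\DR_B$ has a decreasing Hodge filtration $F^\bullet$, with completion $\hDR_B$, and an increasing conjugate filtration $\Fil_\bullet$. By a \emph{closed form} we mean a de Rham closed $2$-form of degree $-1$, taken up to homotopy. On $\spec B$ this is a class $\omega\in H^1(F^2\hDR_B)$.

\begin{df}
A closed form on $\spec B$ has \emph{level $\le m$} if its image in $H^1(\hDR_B)$ comes from $H^1(\Fil_m\DR_B)$. The \emph{level at a point} of a closed form on a derived scheme is the least $m$ for which this holds on some affine open neighbourhood. It is $\infty$ if there is no such $m$.
\end{df}

Since $H^1(\Fil_0\DR_B)=0$, the forms of level $0$ are the exact ones.

\paragraph{Darboux charts.}
Let $S$ be a smooth $k$-scheme with a closed non-degenerate $2$-form, and let $L_1,L_0\subset S$ be smooth closed Lagrangian subschemes. Their derived intersection $V$ has a $(-1)$-shifted symplectic form $\omega_V$, by \cite[Theorem 2.9]{PTVV} and \cite[Remark 6.1, Theorem 6.9]{Fu}. We call $(V,\omega_V)$ a \emph{model of type $2$}. It is of \emph{type $1$} if $S=T^*U$ with its standard form, $L_0$ is the zero section, and $L_1$ is the graph of a closed $1$-form $\alpha$. It is of \emph{type $0$} if moreover $\alpha=df$, so that $V$ is the derived critical locus of $f$.

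A \emph{chart of type $m$} for a closed form $\omega$ on $X$ at a point $x$ is a morphism $j:X'\to V$ from an open neighbourhood of $x$ to a model of type $m$, such that $j$ is an isomorphism on classical truncations and $j^*\omega_V=\omega|_{X'}$.

\begin{maintheorem}\label{main}
Let $p$ be any prime and $k$ a noetherian $\bF_p$-algebra. Let $X$ be a derived scheme locally of finite presentation over $k$, with a de Rham symplectic form $\omega$ of degree $-1$. For $x\in|X|$ and $m\in\{0,1,2\}$, the following are equivalent:
\begin{enumerate}
\item $\omega$ has level $\le m$ at $x$;
\item $\omega$ has a chart $j:X'\to V$ of type $m$ at $x$.
\end{enumerate}
In that case one can take $j$ to be an equivalence and the Lagrangians to have relative dimension $\dim H^0(\dT_{X/k}\otimes\kappa(x))$.

If $\omega$ is instead the pullback of a $(-1)$-shifted symplectic form along a smooth morphism from $X$ to a derived Artin stack, the same holds, except that $j$ need not be an equivalence.
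\end{maintheorem}

\begin{remark}
Over a field, a closed form has an infinitesimal structure near $x$ exactly when it has level $0$ at $x$ (Proposition \ref{prop:inf}). Fu's theorem thus corresponds to the case $m=0$, and no residue remains in de Rham cohomology. Remark \ref{rk:Fu} recovers the statement for the infinitesimal form itself. The cases $m=1,2$ concern forms to which that theorem does not apply.
\end{remark}

\paragraph{Sharpness.}
One might hope that every $(-1)$-shifted symplectic derived scheme is locally a Lagrangian intersection, at least after changing the form. This is false in every positive characteristic.

\begin{theorem}\label{thm:sharp}
Let $k$ be a field of characteristic $p>0$. For every $m\ge1$ there is a finite local complete intersection $k$-scheme $X_m$ that carries a $(-1)$-shifted symplectic form of level $m$ and none of smaller level. In particular, as schemes:
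\begin{enumerate}
\item $X_1$ is the zero locus of a closed $1$-form, but not a critical locus;
\item $X_2$ is a Lagrangian intersection, but not the zero locus of a closed $1$-form;
\item $X_m$ is not a Lagrangian intersection if $m\ge3$.
\end{enumerate}
\end{theorem}

\paragraph{Sheaf moduli.}
Let $Y$ be a Calabi--Yau $3$-fold, that is, a smooth proper connected $3$-fold with a volume form. For $p>2$, the derived stack $\Perf_Y$ of perfect complexes carries the symplectic form $\omega_Y=\int_{[Y]}\Ch_2^{\mathrm{dR}}$ of \cite[Corollary 6.24]{Fu}. We show that it always has level $\le2$, and we find coordinates for it.

Let $(t_1,\ldots,t_n):U\to\bG_m^n$ be \'etale, and let $g_1,\ldots,g_n$ be units on $U$ with
\[\sum_i\dlog g_i\wedge\dlog t_i=0.\]
The graph of $g$ and $U\times\{1\}$ are Lagrangian in $U\times\bG_m^n$ for the form $\sum\dlog b_i\wedge\dlog t_i$, where the $b_i$ are the coordinates of the second factor. We call their derived intersection $\{g_1=\cdots=g_n=1\}$ a \emph{multiplicative model}. A \emph{multiplicative chart} is a chart with such a target.

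\begin{theorem}\label{thm:CY}
Let $Y$ be a Calabi--Yau $3$-fold over an algebraically closed field of characteristic $p>2$. Let $X\to\Perf_Y$ be a smooth morphism from a derived scheme, and let $x\in X$ be a closed point, lying over a complex $E$. Then the pullback $\omega$ of $\omega_Y$ has a chart of type $2$ at $x$. Moreover:
\begin{enumerate}
\item If Frobenius is zero on $H^3(Y,\cO_Y)$, then $\omega$ has a chart of type $1$ at $x$.
\item Otherwise, after rescaling the volume form, $\omega$ has a multiplicative chart on an \'etale neighbourhood of $x$. If in addition $\Ext^1(E,E)\ne0$, the level of $\omega$ at $x$ is exactly $2$.
\end{enumerate}
If $p=2$ and $Y$ is projective, these assertions hold for some closed form $\omega$ defined near $x$.
\end{theorem}

In case (2) the form $\omega_Y$ therefore has no infinitesimal structure near any non-rigid complex; compare \cite[Problem 1.7]{Fu}. For $p=2$ our form is not canonical, and the content of the theorem is the local description of the classical moduli stack.

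\paragraph{Method and earlier work.}
A form of level $\le2$ is represented by an ordinary closed $2$-form on the $1$-simplices of a smooth simplicial resolution. For a minimal resolution, the scheme of $1$-simplices is the required symplectic scheme, and its two faces are the Lagrangians.

The need to replace potentials by closed $1$-forms in characteristic $p$ was noted for Calabi--Yau categories by Kontsevich--Soibelman \cite{KS} and Ladkani \cite{Lad}. The scheme $X_1=\spec k[u]/(u^{2p-1})$ is an instance of this familiar phenomenon. Over $\mathbb{C}$, Pandharipande--Thomas found a scheme with a symmetric obstruction theory that is not a critical locus \cite{PT}; by \cite{BBJ} it has no shifted symplectic enhancement. Our examples for $m\ge2$ combine two classical ideas. One is Reiffen's use of a function outside its Jacobian ideal \cite{Rei}. The other is the failure of divided powers to descend to a quotient ring, as in Koblitz's example in \cite[\S3]{BO}. The formulation of charts for stacks follows \cite{BBBJ}.

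\paragraph{Arrangement of this paper.}
In \S\ref{sec:forms} we describe forms of low level by simplicial resolutions. The main theorem and its multiplicative version are proved in \S\ref{sec:charts}. Theorems \ref{thm:sharp} and \ref{thm:CY} are proved in \S\ref{sec:ex}.

\section{Closed forms via the conjugate filtration}\label{sec:forms}

Unless otherwise stated, $k$ is a noetherian $\bF_p$-algebra. Algebras are simplicial commutative $k$-algebras, differentials are relative to $k$, and $\pi_i=H^{-i}$. An \emph{ind-smooth} algebra is a filtered colimit of smooth $k$-algebras.

\subsection{Two filtrations}

\begin{recoll}\label{rec:DR}
The functors $\DR$, $F^q\DR$ and $\Fil_m\DR$ are the extensions by sifted colimits of the functors $\Omega^\bullet$, $\Omega^{\ge q}$ and $\tau^{\le m}\Omega^\bullet$ on polynomial algebras. We use the following facts from \cite[\S\S2--3]{Bha}.
\begin{enumerate}
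\item The graded pieces are $\gr_F^q=\wedge^q\dL_B[-q]$ and, by the Cartier isomorphism, $\gr^{\Fil}_q=\wedge^q\dL_{B^{(1)}}[-q]$, where $B^{(1)}$ is the Frobenius twist. The composite $B^{(1)}=\Fil_0\DR_B\to\DR_B\to B$ is the relative Frobenius.
\item The three functors agree with their classical versions on ind-smooth algebras. So if $B$ is the realization $|Q_\bullet|$ of a simplicial algebra with ind-smooth terms, they are computed by direct sum total complexes. We put $\Omega^i_{Q_q}$ in degree $i-q$, with differential $D=\partial+(-1)^qd$, where $\partial$ is the alternating sum of the faces.
\item There is a K\"unneth equivalence $\DR_B\otimes\DR_{B'}\simeq\DR_{B\otimes B'}$. It identifies the tensor product of the conjugate filtrations with the conjugate filtration, as one sees on graded pieces from (1).
\end{enumerate}
\end{recoll}

\begin{construction}
For $m\in\{0,1,2\}$ put
\[\cZ_m(B):=\fib\big(\Fil_m\DR_B\to\DR_B/F^2\big)[2].\]
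These functors preserve sifted colimits. They are \'etale sheaves by Recollection \ref{rec:DR}(1), and there are natural maps $\cZ_0\to\cZ_1\to\cZ_2\to F^2\hDR[2]$.
\end{construction}

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item A closed form on $\spec B$ has level $\le m$ if and only if it lifts to $\pi_1\cZ_m(B)$.
\item If $P$ is ind-smooth, the $\cZ_m(P)$ are discrete, and $\cZ_0(P)\to\cZ_1(P)\to\cZ_2(P)$ is
\[\Omega^1_P/dP\longrightarrow\Omega^1_P/\Omega^{1,\mathrm{cl}}_P\xrightarrow{\ d\ }\Omega^{2,\mathrm{cl}}_P.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Completion does not change $\DR_B/F^2$. Hence $\cZ_m(B)[-2]$ is the fibre product of $\Fil_m\DR_B$ and $F^2\hDR_B$ over $\hDR_B$, and its long exact sequence gives (1).

For (2), consider $\tau^{\le m}\Omega_P^\bullet\to[P\to\Omega^1_P]$. For $m=2$ it is surjective with kernel $\Omega_P^{2,\mathrm{cl}}[-2]$. For $m\le1$ it is injective, and its cokernel is quasi-isomorphic to the stated group in degree $1$. The map $\cZ_1\to\cZ_2$ is a connecting homomorphism, and we choose the signs of the identifications so that it is $d$.
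\end{proof}

\begin{prop}\label{prop:inf}
Let $B$ be finitely presented over a field $k$. A closed form on $\spec B$ lifts to Hodge-completed infinitesimal cohomology $F^2\widehat\Pi_{B/k}$ if and only if it has level $0$.
\end{prop}
\begin{proof}
A form of level $0$ comes from $H^0(\DR_B/F^2)$. It lifts because $\widehat\Pi_{B/k}/F^2\simeq\DR_B/F^2$ \cite[Remark 3.17]{Fu}.

Conversely, $B^{(1)}\to\DR_B$ is a map of derived commutative rings, since for polynomial $B$ it is the connective cover. By the universal property of infinitesimal cohomology \cite[Construction 3.1]{Fu}, the comparison $\widehat\Pi_{B/k}\to\hDR_B$ factors through $\widehat\Pi_{B/B^{(1)}}$. This is equivalent to $B^{(1)}$ by \cite[Lemma 4.7]{Fu}, and so has no $H^1$.
\end{proof}

\subsection{Resolutions and symbols}

\begin{notation}
For a smooth algebra $R$ and $s=(s_1,\ldots,s_r)\in R^r$, let $\Bc_\bullet(R,s)$ be the bar construction computing the derived quotient $R\dq s$. Its terms are $R$, $R[y]$, $R[y',y'']$, and so on, where $y,y',y''$ are $r$-tuples of variables. The two faces $s^*,0^*:R[y]\to R$ substitute $s$ and $0$ for $y$. On forms,
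\begin{equation}\label{e:bar}
\partial\Theta=s^*\Theta-0^*\Theta,\qquad(\partial\Xi)(y)=\Xi(s,y)-\Xi(y,y)+\Xi(y,0)
\end{equation}
in simplicial degrees $1$ and $2$. In particular, an element of $\cZ_m(R[y])$ pulled back from $R$ is a boundary. Thus a $1$-cycle $z$ is homologous to $z-0^*z$, which is killed by both faces.
\end{notation}

\begin{construction}\label{c:loop}
Take maps $P\to P_1$ and $P\to P_0$ of ind-smooth algebras, and an element $z\in\cZ_m(P)$ with zero image in both $\cZ_m(P_i)$. The homotopy in the pushout square, evaluated at $z$, is a path from $0$ to $0$. We denote its class by
\[\ell(z)\in\pi_1\cZ_m(P_1\otimes^{\mathbb{L}}_PP_0).\]
If $V$ is a Lagrangian intersection in an affine symplectic scheme $(S,\Theta)$, then $\omega_V$ is by definition the image of $\ell(\Theta)$.
\end{construction}

\begin{lemma}\label{lem:loop}
Let $Q_\bullet$ have ind-smooth terms, and let $z\in\cZ_m(Q_1)$ be killed by both faces. The canonical map $Q_0\otimes^{\mathbb{L}}_{Q_1}Q_0\to|Q_\bullet|$ sends $\ell(z)$ to the class of the $1$-cycle $z$. For $Q_\bullet=\Bc_\bullet(R,s)$ this map is an equivalence.
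\end{lemma}
\begin{proof}
The map is induced by the canonical homotopy between the two composites $Q_1\rightrightarrows Q_0\to|Q_\bullet|$. Since $\cZ_m$ preserves realizations, it takes this homotopy to the canonical one for the simplicial abelian group $\cZ_m(Q_\bullet)$. Evaluated at $z$, the latter is the $1$-simplex $z$. For the last assertion, $\Bc_\bullet(R,s)$ is the double mapping cylinder of $s^*$ and $0^*$ in simplicial $R$-algebras.
\end{proof}

Let $B$ be finitely presented and $x\in\spec B$. Put $\dL_x=\dL_B\otimes\kappa(x)$ and $\dT_x=\dL_x^\vee$.

\begin{df}
The \emph{symbol} of a closed form at $x$ is the image of its underlying $2$-form in
\[\pi_1(\wedge^2\dL_x)=\pi_1\dL_x\otimes\pi_0\dL_x.\]
It is a pairing of $H^1(\dT_x)$ with $H^0(\dT_x)$. We call it \emph{injective} if the map $H^1(\dT_x)\to H^0(\dT_x)^\vee$ is injective.
\end{df}

Suppose that $B=R\dq s$ with all $ds_i(x)=0$. Then $\pi_0\dL_x=\Omega_R^1\otimes\kappa(x)$, and the $dy_i$ form a basis of $\pi_1\dL_x$. The symbol of a $1$-cycle $\Theta\in\Omega^2_{R[y]}$ is the mixed part $\sum dy_i\otimes\mu_i$ of its value at $(x,0)$. The form is non-degenerate near $x$ exactly when the $\mu_i$ are a basis of $\pi_0\dL_x$.

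\begin{lemma}\label{lem:symbol}
The pullback of a $(-1)$-shifted symplectic form along a smooth morphism $X\to\mathfrak M$ from a derived scheme to a derived Artin stack has injective symbol at every point.
\end{lemma}
\begin{proof}
By smoothness, $H^1(\dT_{X,x})\to H^1(\dT_{\mathfrak M,x})$ is bijective and $H^0(\dT_{X,x})\to H^0(\dT_{\mathfrak M,x})$ is surjective. The symbol is the pullback of a perfect pairing along these maps.
\end{proof}

\begin{lemma}\label{lem:pres}
Let $B$ be finitely presented. After shrinking $\spec B$ around $x$, there are a smooth algebra $R$, a tuple $s\in R^r$ with all $ds_i(x)=0$, and a simplicial $R$-algebra $Q_\bullet\supset\Bc_\bullet(R,s)$ such that:
\begin{enumerate}
\item each $Q_q$ is polynomial over $R$, $Q_q=\Bc_q(R,s)$ for $q\le1$, and $|Q_\bullet|\simeq B$;
\item $R\dq s\to B$ induces isomorphisms on $\pi_0$, on $\pi_0\dL_x$ and on $\pi_1\dL_x$.
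\end{enumerate}
If $\dL_B$ has Tor-amplitude in $[0,1]$, we may assume that $R\dq s\to B$ is an equivalence.
\end{lemma}
\begin{proof}
We use two standard facts \cite[\S25.3.6]{SAG}. If $R\to B$ is surjective on $\pi_0$ with fibre $I$, then $\pi_1\dL_{B/R}\cong\pi_0(I\otimes_RB)$. A map of algebras that is bijective on $\pi_0$ and has zero cotangent complex is an equivalence.

Map a finitely generated polynomial algebra $P$ onto $\pi_0B$. Choose elements of the kernel whose differentials form a basis of the kernel of $\Omega^1_P\otimes\kappa(x)\to\pi_0\dL_x$. Near $x$ the derived quotient by these elements is a smooth algebra $R$. It maps to $B$, and $\Omega^1_R\otimes\kappa(x)\cong\pi_0\dL_x$. Thus $I=\fib(R\to B)$ satisfies $\pi_0I\otimes\kappa(x)\cong\pi_1\dL_x$.

After shrinking, a basis of this space lifts to generators of the finite $R$-module $\pi_0I$. Their images $s_i\in R$ have $ds_i(x)=0$. The generators define a map $R\dq s\to B$ that satisfies (2) and is surjective on $\pi_1$. So $B$ is obtained from $\Bc_\bullet(R,s)$ by attaching cells of dimension $\ge2$, which gives (1). Under the last hypothesis, the cotangent complex of $R\dq s\to B$ vanishes at $x$, and hence near $x$.
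\end{proof}

\section{Darboux charts}\label{sec:charts}

\subsection{Proof of the main theorem}

By Lemma \ref{lem:symbol}, both cases of Theorem \ref{main} are contained in the following statement.

\begin{theorem}\label{thm:general}
Let $B$ be finitely presented, and let $\omega$ be a closed form on $\spec B$ with injective symbol at $x$. For $m\le2$, it has level $\le m$ at $x$ if and only if it has a chart $j$ of type $m$ at $x$. The Lagrangians can be taken of relative dimension $n=\dim\pi_0\dL_x$. If $\omega$ is symplectic, $j$ can be taken to be an equivalence.
\end{theorem}
\begin{proof}
Consider a model $V$ of type $m$, where we may assume $S$ affine. Let $z\in\cZ_m(\cO(S))$ be the symplectic form if $m=2$, and the class of the Liouville form if $m\le1$. By Lemma \ref{lem:Z}(2), $z$ vanishes on both Lagrangians. So $\ell(z)$ lifts $\omega_V$ to $\pi_1\cZ_m$, and every pullback of $\omega_V$ has level $\le m$.

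Conversely, let $\omega$ have level $\le m$. Apply Lemma \ref{lem:pres} and put $U=\spec R$. We shrink $U$ around $x$ when needed.

\emph{Step 1: a cycle with invertible symbol.} By Lemma \ref{lem:Z}, $\omega$ lifts to $\pi_1$ of the simplicial abelian group $\cZ_m(Q_\bullet)$. As $Q_1=R[y]$, the lift is represented by some $z\in\cZ_m(R[y])$ with $s^*z=0^*z=0$. Its symbol is $\sum_{i\le r}dy_i\otimes\nu_i$, where the $\nu_i$ are linearly independent.

Choose $t_{r+1},\ldots,t_n\in R$ whose differentials complete the $\nu_i$ to a basis. Extend $s$ by $s_{r+1}=\cdots=s_n=0$, and add to $z$ the image of $\sum_{i>r}y_i\,dt_i$ under $\cZ_0\to\cZ_m$. The new $z$ is killed by both faces and has invertible symbol. Setting the new variables to zero defines a map of bar constructions. It is bijective on $\pi_0$ and sends the new cycle to the old one.

With the extended $s$, we obtain a morphism
\[j:\spec B\to V:=\spec R\dq s\]
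that is an isomorphism on truncations and pulls the class of $z$ back to our lift of $\omega$. If $\omega$ is symplectic, then $r=n$ and $\dL_B$ has Tor-amplitude in $[0,1]$, so $j$ is an equivalence. It remains to show that $V$, with the form defined by $z$, is a model of type $m$.

\emph{Step 2: the case $m=2$.} Here $z$ is a closed $2$-form on $U\times\mathbb{A}^n$. At $(x,0)$ it vanishes on the tangent space of $U$ and pairs that space perfectly with the tangent space of $\mathbb{A}^n$. So it is symplectic on an open neighbourhood $S$ of $(x,0)$. After shrinking $U$, the zero section and the graph of $s$ lie in $S$. They are Lagrangian because $0^*z=s^*z=0$. By Lemma \ref{lem:loop}, $V$ is their derived intersection, with the required form.

\emph{Step 3: the cases $m\le1$.} Let $N$ denote the exact $1$-forms if $m=0$ and the closed $1$-forms if $m=1$, so that $\cZ_m=\Omega^1/N$. Represent $z$ by $\lambda\in\Omega^1_{R[y]}$. Then $s^*\lambda$ and $0^*\lambda$ lie in $N$. There are $c_i\in R$ with
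\[\lambda\equiv0^*\lambda+\sum c_i\,dy_i\pmod{(y)\Omega^1_{R[y]}}.\]
Subtracting $0^*\lambda+d(\sum c_iy_i)\in N$, we may write $\lambda=\sum y_i\lambda_i$ with $\lambda_i\in\Omega^1_{R[y]}$. Put
\[\mu_i=s^*\lambda_i\in\Omega^1_R,\qquad\lambda'=\sum y_i\mu_i,\qquad\Xi=\sum y_i''\,\big(\lambda_i(y')-\mu_i\big).\]
By \eqref{e:bar}, $\partial\Xi=\lambda'-\lambda$. We may therefore replace $\lambda$ by $\lambda'$.

The symbol is $\sum dy_i\otimes\mu_i(x)$, so the $\mu_i$ are a basis of $\Omega^1_R$ near $x$. This basis identifies $U\times\mathbb{A}^n$ with $T^*U$, and $\lambda'$ with the Liouville form. The graph of $s$ becomes the graph of $\alpha=s^*\lambda'=s^*\lambda\in N$. Lemma \ref{lem:loop} now shows that $V$ is the model attached to $\alpha$.
\end{proof}

\begin{remark}\label{rk:Fu}
Over a field, an infinitesimal symplectic form on $\spec B$ is the sum of a jet-Frobenius residue and $d_{\mathrm{Inf}}\xi$, for some $\xi\in H^0(\DR_B/F^2)$ \cite[Corollary 4.12]{Fu}. Run the proof with the image of $\xi$ in $\pi_1\cZ_0(B)$ as the lift. It gives a function $f$ whose exact structure $\xi_f$ has the same image. So $\xi-\xi_f$ comes from $\pi_0B^{(1)}$, which is a quotient of $R^{(1)}$. Changing $f$ by the image of a suitable element of $R^{(1)}$ preserves $df$ and achieves $\xi=\xi_f$. This recovers \cite[Main Theorem 1.4]{Fu}.
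\end{remark}

\subsection{Logarithmic forms and multiplicative charts}

In this subsection $k$ is an algebraically closed field, and $x$ is a closed point of $\spec B$, with $B$ finitely presented.

\begin{construction}\label{c:log}
Put $\cH=\gr_2^{\Fil}\DR[2]$, so that $\cH(P)=H^2(\Omega_P^\bullet)$ for ind-smooth $P$. The canonical map $\can:\cZ_2\to\cH$ has fibre $\cZ_1$. The inverse Cartier operator
\[\gamma(a\,db\wedge dc)=[a^pb^{p-1}c^{p-1}db\wedge dc]\]
extends by sifted colimits to a $p$-linear equivalence $\gamma:\wedge^2\dL\to\cH$. We also write $\gamma$ for its composite with $\cZ_2\to\wedge^2\dL$. For $h\in k$ put
\[\epsilon_h=\can-h\gamma:\cZ_2\to\cH.\]
A closed form is \emph{logarithmic} if it has a lift to $\pi_1\cZ_2(B)$ killed by $\epsilon_1$. It has a lift killed by $\epsilon_0$ exactly when it has level $\le1$.
\end{construction}

We need an unshifted normal form. The formal part of its proof is the usual order-by-order argument; see \cite{Skr} for normal forms of symplectic forms over truncated polynomial and divided power algebras.

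\begin{lemma}\label{lem:moser}
Let $A$ be the henselization of $k[u_1,\ldots,u_n,y_1,\ldots,y_n]$ at the origin. Let $\Theta\in\Omega_A^{2,\mathrm{cl}}$ be non-degenerate, with $\epsilon_1\Theta=0$ and with zero pullback to $\{y=0\}$. Then there are $t_i\in1+\mathfrak m_A$ and $b_i\in1+(y)$ such that $\Theta=\sum_{i=1}^n\dlog b_i\wedge\dlog t_i$.
\end{lemma}
\begin{proof}
After a linear change of coordinates preserving $(y)$, the value of $\Theta$ at the origin is $\sum dy_i\wedge du_i$. Give the coordinates and their differentials weight $1$. Start with $t_i=1+u_i$ and $b_i=1+y_i$.

Suppose that $\Delta=\Theta-\sum\dlog b_i\wedge\dlog t_i$ has lowest weight $w\ge3$. We have $[\Delta]=\gamma(\Delta)$, and $\gamma(\Delta)$ is represented by a form with all weights $\ge pw$. So the weight $w$ part of $\Delta$ is $d\beta$ for some $\beta$ of weight $w$. The pullback of $\beta$ to $\{y=0\}$ is closed. Subtracting it, we may assume that
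\[\beta=\sum(a_i\,du_i+c_i\,dy_i),\qquad a_i\in(y).\]
Multiply $b_i$ by $1+a_i$ and $t_i$ by $1-c_i$. This subtracts $d\beta$ from $\Delta$, up to terms of weight $>w$. Iterating gives a solution in the completion $\widehat A$.

The monomials $e$ with all exponents $<p$ are a basis of $A$ over $A^p$, and of $\widehat A$ over the completion of $A^p$. Write $t_i=\sum_e\alpha_{ie}e$ and $b_i=1+\sum_{j,e}\beta_{ije}y_je$, with unknown coefficients in $A^p$. Since $d$ is $A^p$-linear, the desired identity becomes a finite polynomial system over $A^p$ after multiplication by $\prod b_it_i$. The ring $A^p$ is the henselization of $k[u^p,y^p]$ at the origin. By Artin approximation \cite{Art}, a solution in its completion is congruent modulo the maximal ideal to a solution in $A^p$.
\end{proof}

\begin{theorem}\label{thm:log}
Let $\omega$ be a closed form with injective symbol at $x$. It is logarithmic on an \'etale neighbourhood of $x$ if and only if it has a multiplicative chart on an \'etale neighbourhood of $x$.
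\end{theorem}
\begin{proof}
The form $\Theta=\sum\dlog b_i\wedge\dlog t_i$ is killed by $\epsilon_1$, and hence so is $\ell(\Theta)$. This proves one implication.

For the other, apply Lemma \ref{lem:pres}. Let $Q_q^h$ be the henselization of $Q_q$ at the point $Q_q\to\pi_0B\to k$. The map $B\otimes_RR^h\to|Q^h_\bullet|$ is bijective on $\pi_0$, both sides being $R^h/(s)$. Its cotangent complex vanishes, as it does termwise. So it is an equivalence.

Represent a lift of $\omega$ killed by $\epsilon_1$ by a cycle $\Theta\in\cZ_2(Q_1^h)$. Then $\epsilon_1\Theta=\partial\xi$ for some $\xi\in\cH(Q_2^h)$. In terms of invertible coordinates $v_i$ on $Q_2^h$, write $\xi=\gamma(\sum a_{ij}\dlog v_i\wedge\dlog v_j)$. Since $Q_2^h$ is strictly henselian, we can solve $c_{ij}-c_{ij}^p=a_{ij}$. The closed form
\[\Xi=\sum c_{ij}^p\dlog v_i\wedge\dlog v_j\]
satisfies $\epsilon_1\Xi=\xi$. Replacing $\Theta$ by $\Theta-\partial\Xi$ gives $\epsilon_1\Theta=0$. Replacing it next by $\Theta-0^*\Theta$, we may also assume that both faces kill it.

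Now extend $s$ by zeros as in Step 1 above. This time we add $\sum_{i>r}\dlog(1+y_i)\wedge\dlog(1+u_i)$, where the $u_i\in R$ vanish at $x$ and their differentials complete the symbol to a basis. We obtain a closed form $\Theta$ on $A=R[y_1,\ldots,y_n]^h$ that is killed by $\epsilon_1$, $s^*$ and $0^*$. It is non-degenerate as in Step 2. By Lemma \ref{lem:loop}, the map
\[R^h\otimes_A^{\mathbb{L}}R^h\simeq R^h\dq s\longrightarrow B\otimes_RR^h\]
sends $\ell(\Theta)$ to our lift of $\omega$. It is bijective on $\pi_0$.

Take $t_i,b_i$ from Lemma \ref{lem:moser}. By non-degeneracy they are \'etale coordinates on $A$, and so the zero section is $\{b=1\}$. The graph of $s$ is tangent to the zero section at $x$. Hence the $s^*t_i$ are \'etale coordinates on $R^h$, and in the coordinates $(t,b)$ the graph of $s$ is the graph of $g=s^*b$. The equation $s^*\Theta=0$ reads $\sum\dlog g_i\wedge\dlog t_i=0$. This is a multiplicative chart over $R^h$. It descends to an \'etale neighbourhood, because the data are finitely presented and $\cZ_2$ preserves filtered colimits.
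\end{proof}

\begin{prop}\label{prop:two}
A logarithmic form with nonzero symbol at $x$ has level exactly $2$ at $x$.
\end{prop}
\begin{proof}
Let $C=k\oplus\dL_x$ be the trivial square-zero extension, graded with $\dL_x$ in weight $1$. The universal derivation gives a map $B\to C$, which factors through every open neighbourhood of $x$. Pull back to $C$ the form and a lift $z$ with $\epsilon_1z=0$.

Resolving $C$ by polynomial algebras on generators of positive weight shows that $F^q\DR_C$ has weights $\ge q$ and $\gr^{\Fil}_q\DR_C$ has weights $\ge pq$. So the projection to weight $2p$ extends to $\hDR_C$, and in that weight $\DR_C=\Fil_2\DR_C$. We get a map
\[H^1(\hDR_C)\to\pi_1\cH(C)_{2p}\]
that kills the image of $\Fil_1$. It sends our form to the weight $2p$ part of $\can(z)=\gamma(z)$. Now $\gamma$ identifies $\cH(C)_{2p}$ with $(\wedge^2\dL_C)_2=\wedge^2\dL_x$, and this element with the symbol. So it is nonzero.
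\end{proof}

\section{Constructions of examples}\label{sec:ex}

\subsection{Finite symplectic schemes of every level}

Let $k$ be a field. We first construct a critical locus with a function $W$ that lifts to $H^0(\Fil_1\DR)$, although no unit multiple of $W$ lifts to $H^0(\Fil_0\DR)$.

\begin{construction}
Take variables $v$ and $t_{a,i}$, for $1\le a\le2p-1$ and $1\le i\le2p$. In $\mathbb{Z}[t,v]$ put
\[G_a=\prod_it_{a,i}-\sum_it_{a,i}^{2p+1},\qquad G=v^p+\sum_aG_a.\]
Write $G=\sum_jM_j$ as the sum of its terms, each a monomial up to sign, and put
\[W=\frac1p\Big(G^p-\sum_jM_j^p\Big)\in\mathbb{Z}[t,v].\]
Let $A$ be the quotient of $k[t,v]$ by the equations
\[s_v=G,\qquad s_{a,i}=\frac{\partial G}{\partial t_{a,i}}=\prod_{l\ne i}t_{a,l}-t_{a,i}^{2p}.\]
The term of highest degree in $s_{a,i}$ is $-t_{a,i}^{2p}$, and $G$ is monic in $v$. So $A$ is finite over $k$, the equations form a regular sequence, and $A$ is also the derived quotient. The equations and $W$ vanish to order at least $2$ at the origin. The function $f=(1+v)G$ satisfies
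\begin{equation}\label{e:df}
df=s_v\,dv+(1+v)\sum s_{a,i}\,dt_{a,i}.
\end{equation}
\end{construction}

\begin{lemma}\label{lem:w}
The total complex of $\tau^{\le1}\Omega^\bullet$ on $\Bc_\bullet(k[t,v],s)$ contains a cocycle of degree $0$ whose component in simplicial degree $0$ is $W$.
\end{lemma}
\begin{proof}
We have $dW=G^{p-1}dG-\sum M_j^{p-1}dM_j$. For a monomial $M$ with coefficient in $\bF_p$, the form $M^{p-1}dM$ is the sum of $(\partial M/\partial u)^pu^{p-1}du$ over all variables $u$. Hence, in characteristic $p$,
\[dW=s_v^{p-1}ds_v-\sum s_{a,i}^p\,t_{a,i}^{p-1}dt_{a,i}.\]
The form $\beta=\sum y_{a,i}^p\,t_{a,i}^{p-1}dt_{a,i}-y_v^{p-1}dy_v$ is closed, and $\partial\beta=-dW$. So $W+\beta$ is a cocycle.
\end{proof}

\begin{lemma}\label{lem:Psi}
There is a linear map $\Psi:A\to k$ such that $\Psi(g^p)=0$ and $\Psi(gW)=-g(0)$ for all $g\in A$.
\end{lemma}
\begin{proof}
Call a monomial in the $a$-th block of variables \emph{special} if it occurs in $G_a$. Let $\psi_a$ be the functional on $k[t_{a,1},\ldots,t_{a,2p}]$ that is $1$ on special monomials and $0$ on all others.

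For a monomial $M$, either term of $Ms_{a,i}$ is special exactly when $M=t_{a,i}$, and then the two contributions cancel. No special monomial properly divides another, and $\psi_a(G_a)=1-2p=1$. Therefore
\[\psi_a(gs_{a,i})=0,\qquad\psi_a(gG_a)=g(0).\]

For $J\subset\{1,\ldots,2p-1\}$, let $\psi_J:k[t,v]\to k$ be the tensor product of the $\psi_a$ for $a\in J$ with evaluation at $0$ in all other variables. Put $\Psi=\sum_{|J|=p}\psi_J$. It kills the multiples of the $s_{a,i}$. A set of $p-1$ indices lies in exactly $p$ sets of $p$ indices, so
\[\Psi(gG)=\sum_{|J|=p}\ \sum_{a\in J}\psi_{J\setminus\{a\}}(g)=p\sum_{|J'|=p-1}\psi_{J'}(g)=0.\]
Thus $\Psi$ descends to $A$. It kills $p$-th powers, since no special monomial is a $p$-th power.

Finally, $W$ is an integral combination of products of $p$ terms of $G$. Let $M'$ be such a product and $M$ a monomial. A product of two special monomials does not divide a special monomial. So for $|J|=p$, the value $\psi_J(MM')$ can be nonzero only if $M'$ has exactly one factor from each $G_a$ with $a\in J$, and $M=1$. Such an $M'$ has coefficient $(p-1)!$ in $W$. Hence
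\[\psi_J(gW)=(p-1)!\,g(0)\prod_{a\in J}\psi_a(G_a)=-g(0).\]
The number of sets $J$ is $\binom{2p-1}{p}\equiv1\pmod p$.
\end{proof}

\begin{lemma}\label{lem:rho}
Let $C=k[u]/(u^{2p-1})$, resolved by $\Bc_\bullet(k[u],u^{2p-1})$. There is a chain map $\rho:\DR_C/F^3\to k[-1]$ that sends $g(u,y)\,dy\wedge du\in\Omega^2_{k[u,y]}$ to $g(0,0)$.
\end{lemma}
\begin{proof}
The degree $1$ term of $\DR_C/F^3$ is $\Omega^1_{k[u]}\oplus\Omega^2_{k[u,y]}$. On the first summand let $\rho$ be the coefficient of $u^{2p-1}du$. Give $u$ weight $1$ and the variables $y,y',y''$ weight $2p-1$. It suffices to check $\rho D=0$ in degree $0$ and weight $2p$. A basis there consists of $u^{2p}$ in simplicial degree $0$, of $u^{2p-1}du$, $y\,du$, $u\,dy$ in simplicial degree $1$, and of $dy'\wedge du$, $dy''\wedge du$ in simplicial degree $2$. We have
\[D(y\,du)=u^{2p-1}du-dy\wedge du=-D(u\,dy),\]
which $\rho$ kills. The other four elements are cocycles by \eqref{e:bar}.
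\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $e=m-1$. Let $W_e$ be the product of $e$ copies of $W$ in separate variables, with $W_0=1$. Define
\[B=A^{\otimes e}[u]/(s_u),\qquad s_u=u^{2p-1}(W_e+u^2).\]
Let $R$ be the polynomial ring in all the variables and $s$ the tuple of all the equations. The algebra $B=R\dq s$ is a finite complete intersection, and all $ds_i$ vanish at the origin. Let $X_m$ be the connected component of the origin in $\spec B$.

\emph{Step 1: a symplectic form of level $\le m$.} Multiply $e$ copies of the cocycle of Lemma \ref{lem:w} using the shuffle product. This gives a cocycle $w=w_0+\cdots+w_e$ for $\tau^{\le e}\Omega^\bullet$ on $\Bc_\bullet(R,s)$, where $w_q$ is a $q$-form in simplicial degree $q$ and $w_0=W_e$. Let $f_e$ be the sum of the $e$ copies of $f$. Then
\[\theta=w\wedge u^{2p-1}du+u^{2p+1}du+df_e\]
is a cocycle of degree $1$ in $\Fil_m\DR_B$. Its component in simplicial degree $0$ is $s_u\,du+df_e$. By \eqref{e:df} this equals $\partial\lambda$, where
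\[\lambda=y_u\,du+\sum_{\text{copies}}\Big(y_v\,dv+(1+v)\sum y_{a,i}\,dt_{a,i}\Big).\]
So $\theta-D\lambda$ lies in $F^2$ and defines a closed form of level $\le m$. Its underlying $2$-form is $d\lambda+w_1\wedge u^{2p-1}du$, with $w_1=0$ if $e=0$. The symbol at the origin is the identity matrix. Hence the form is symplectic on $X_m$.

\emph{Step 2: a functional that kills forms of level $\le e$.} With $C$ as in Lemma \ref{lem:rho}, the quotient map $B\to A^{\otimes e}\otimes C$ gives
\[\Phi:\DR_B\to\DR_A^{\otimes e}\otimes\DR_C\to A^{\otimes e}\otimes\DR_C/F^3\xrightarrow{\Psi^{\otimes e}\otimes\rho}k[-1].\]
This factors through $\DR_B/F^3$, so it is defined on $\hDR_B$. It is induced by a tensor product of $m$ functionals. Each of them is null-homotopic on $\Fil_0$: for $\Psi$ by Lemma \ref{lem:Psi}, and for $\rho$ because $C^{(1)}$ lies in degree $0$. So each lifts to a filtered map whose target is placed in conjugate filtration degree $1$. The target of their tensor product is placed in degree $m$. By Recollection \ref{rec:DR}(3), $\Phi$ is null on $\Fil_e\DR_B$.

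\emph{Step 3: $\Phi$ is nonzero on every symplectic form.} Let $\omega$ be any symplectic form on $X_m$, extended by zero to $\spec B$. Represent its underlying $2$-form by a $1$-cycle $\Theta\in\Omega^2_{R[y]}$. Modulo $(y)\Omega^2_{R[y]}$, write
\[\Theta\equiv0^*\Theta+\sum_idy_i\wedge\mu_i+\sum_{i<l}c_{il}\,dy_i\wedge dy_l,\qquad\mu_i\in\Omega^1_R,\quad c_{il}\in R.\]
Let $g\in R$ be the coefficient of $du$ in $\mu_u$. We claim that $g(0)\ne0$. For $e=0$ this is non-degeneracy. For $e\ge1$, the cycle condition gives
\[\sum ds_i\wedge\mu_i+\sum c_{il}\,ds_i\wedge ds_l\in(s)\Omega_R^2.\]
Let $\mathfrak a\subset R$ be generated by all variables except $u$. Both $W_e$ and the $s_i$ with $i\ne u$ lie in $\mathfrak a^2$. Reducing the coefficients modulo $\mathfrak a$, we find
\[u^{2p}\,du\wedge\mu_u\in(\mathfrak a,u^{2p+1})\,\Omega^2_R.\]
So $\mu_u(0)$ is a multiple of $du$. It is nonzero by non-degeneracy, which proves the claim.

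The map $B\to A^{\otimes e}\otimes C$ is represented by the map from $\Bc_\bullet(R,s)$ to $A^{\otimes e}\otimes\Bc_\bullet(k[u],u^{2p-1})$ with $y_u\mapsto(W_e+u^2)y$ and $y_i\mapsto0$ for $i\ne u$. Take the image of $\Theta$ in forms relative to $A^{\otimes e}$. Its coefficient of $dy\wedge du$ at $u=y=0$ is $g|_{u=0}\,W_e$. By Lemma \ref{lem:Psi},
\[\Phi(\omega)=\Psi^{\otimes e}(g|_{u=0}\,W_e)=(-1)^eg(0)\ne0.\]
By Step 2, $\omega$ has level at least $m$.

\emph{Step 4: the underlying schemes.} The positive assertions in (1) and (2) follow from Step 1 and Theorem \ref{main}. Suppose that $X_m$ is an open subscheme of the truncation of a model $V$ of type $m'<m$. Near $X_m$, the model is cut out of a smooth scheme of some dimension $n$ by $n$ equations with an isolated zero. These form a regular sequence, so $V$ is classical there. Then $\omega_V$ is a symplectic form on $X_m$ of level $\le m'$, contradicting Step 3.
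\end{proof}

\subsection{Perfect complexes on Calabi--Yau $3$-folds}

We begin over $\bF_p$, where $\cH$, $\gamma$ and $\epsilon_1$ are defined as in Construction \ref{c:log}. Sheaves are evaluated on stacks by descent.

\begin{lemma}\label{lem:BG}
Let $\mathbf G$ be a finite product of general linear groups over $\bF_p$, with Lie algebra $\mathfrak g$. Then
\[\cZ_2(B\mathbf G)\simeq R\Gamma(B\mathbf G,\wedge^2\dL)\simeq(\mathrm{Sym}^2\mathfrak g^\vee)^{\mathbf G}[-2].\]
The complex $\cH(B\mathbf G)$ also lies in degree $2$, and $\epsilon_1$ is zero on $H^2$. The map $\cZ_2(B\mathbf G)\to F^2\hDR(B\mathbf G)[2]$ is bijective on $H^i$ for $i\le2$.
\end{lemma}
\begin{proof}
The complex $R\Gamma(B\mathbf G,\wedge^q\dL)$ is the space $I_q=(\mathrm{Sym}^q\mathfrak g^\vee)^{\mathbf G}$ placed in degree $q$ \cite[Corollary 2.2, Theorem 4.1, Proposition 5.1]{Tot}. So both $\Fil_2\DR(B\mathbf G)$ and $(\DR/F^3)(B\mathbf G)$ have cohomology $I_q$ in degree $2q$ for $q\le2$, and no other cohomology. For the first we use the inverse Cartier operator to make this identification.

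The natural map between them induces endomorphisms of the $I_q$. We claim that these are the identity. Diagonalizable matrices are dense, so restriction to the diagonal torus $\mathbf T$ is injective on $I_q$. We may thus assume $\mathbf G=\mathbf T$. Then $I_q$ is spanned by products of first Chern classes. On the nerve of $\mathbf T$ these are represented by products of forms $\dlog\chi$, for characters $\chi$. Such products are closed and fixed by the inverse Cartier operator, which proves the claim.

It follows that $\cZ_2(B\mathbf G)\simeq\gr^2_F\DR(B\mathbf G)[2]$, and that $\can=\gamma$ on cohomology. The last assertion holds because $F^3\hDR(B\mathbf G)$ lies in degrees $\ge6$.
\end{proof}

\begin{prop}\label{prop:ch}
For $p>2$, the class $\Ch_2^{\mathrm{dR}}$ lifts to a class in $H^2(\Perf,\cZ_2)$ killed by $\epsilon_1$.
\end{prop}
\begin{proof}
We use the reduction to vector bundles from \cite[Construction 6.15, Corollary 6.19]{Fu}. There $\Ch_2^{\mathrm{dR}}$ is obtained over $\bF_p$ by composing $\Perf\to\Omega^\infty K$ with a map of presheaves of $\mathbb{E}_\infty$-groups $\Omega^\infty K\to\Omega^\infty F^2\hDR[4]$. Connective $K$-theory of affines is the group completion of $\Vect=\coprod B\mathrm{GL}_n$. So such maps to a sheaf $\mathcal F$ of $\mathbb{E}_\infty$-groups form the space $\map^\oplus(\Vect,\mathcal F)$ of maps of $\mathbb{E}_\infty$-monoids.

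Naturally in $\mathcal F$, this space is a limit of products of the spaces $\map(\Vect^a,\mathcal F)$, $a\ge0$. By Lemma \ref{lem:BG}, the map $\Omega^\infty\cZ_2[2]\to\Omega^\infty F^2\hDR[4]$ is an equivalence on all of them. This gives the lift.

For $\mathcal F=\Omega^\infty\cH[2]$ all these spaces are discrete. Hence $\map^\oplus(\Vect,\mathcal F)$ is a subset of $H^2(\Vect,\cH)$ \cite[Lemma 6.18]{Fu}. The composite of the lift with $\epsilon_1$ is zero there, again by Lemma \ref{lem:BG}.
\end{proof}

Now let $Y$ be a Calabi--Yau $3$-fold over an algebraically closed field $k$. Since $k$ is perfect, differentials over $k$ and over $\bF_p$ agree. The volume form gives a trace $\tau:H^3(Y,\cO_Y)\cong k$. Define the Hasse invariant $h\in k$ by $\tau(\Frob\,a)=h\,\tau(a)^p$. Multiplying the volume form by $c$ multiplies $h$ by $c^{1-p}$. We may therefore assume $h\in\{0,1\}$; rescaling does not affect levels.

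\begin{lemma}\label{lem:int}
Integration of de Rham closed forms along $Y$ lifts to a natural map
\[\textstyle\int_Y:H^2(Y\times\spec B,\cZ_2)\to\pi_1\cZ_2(B).\]
It sends classes killed by $\epsilon_1$ to classes killed by $\epsilon_h$.
\end{lemma}
\begin{proof}
Let $\check C$ be the alternating \v Cech complex of $\cO_Y$ for a finite affine cover, and represent $\tau$ by a chain map $\check C\to k[-3]$. For an affine open $\spec A\subset Y$ and a polynomial algebra $P$, consider the projection $\Omega^\bullet_{A\otimes P}\to A\otimes\Omega_P^\bullet$. De Rham integration is induced by these projections and $\tau$. They also induce maps
\[R\Gamma(Y\times\spec P,\mathcal F)\to\check C\otimes\mathcal F(P)\xrightarrow{\tau\otimes1}\mathcal F(P)[-3],\qquad\mathcal F=\cZ_2,\ \cH,\]
which commute with $\can$. The first arrow intertwines $\gamma$ with $\Frob\otimes\gamma$.

The $p$-linear chain maps $\tau\circ\Frob$ and $h\,\tau(-)^p$ agree on cohomology, so they differ by a $p$-linear homotopy. Tensoring it with $\gamma$ gives a homotopy $\int_Y\circ\,\epsilon_1\simeq\epsilon_h\circ\int_Y$ that is natural in $P$. Since the cover is finite, all these functors preserve sifted colimits. The maps and the homotopy therefore extend to every $B$.
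\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
We may assume that $X=\spec B$ is connected. It suffices to show that, near $x$, the form $\omega$ has a lift to $\pi_1\cZ_2$ killed by $\epsilon_h$, and has an injective symbol of rank $\dim\Ext^1(E,E)$. Indeed, Theorem \ref{thm:general} then gives a chart of type $2$, and one of type $1$ if $h=0$. If $h=1$, then Theorem \ref{thm:log} and Proposition \ref{prop:two} give (2).

For $p>2$ the lift comes from Proposition \ref{prop:ch} and Lemma \ref{lem:int}. The assertion about the symbol follows from the proof of Lemma \ref{lem:symbol}.

Let $p=2$ and let $Y$ be projective. We have to construct $\omega$. A perfect complex $\mathcal E$ on $Y\times X$ has Kodaira--Spencer maps $\varkappa:H^i(\dT_x)\to\Ext^{i+1}(\mathcal E_x,\mathcal E_x)$. Define a pairing by
\[\sigma_{\mathcal E}(a,b)=\tau\big(\tr(\varkappa(a)\varkappa(b))\big),\qquad a\in H^1(\dT_x),\ b\in H^0(\dT_x).\]
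For the family $\mathcal E$ classified by $X\to\Perf_Y$, this is the pullback of the Serre duality pairing. As in Lemma \ref{lem:symbol}, it is injective of the required rank. We will realize $\pm\sigma_{\mathcal E}$ as a symbol.

\emph{Reduction to a vector bundle.} Suppose that $\mathcal E$ has homological Tor-amplitude in $[i,i']$ with $i<i'$. By Serre vanishing, for $N\gg0$ there is a map $\cO(-N)^{\oplus c}[i]\to\mathcal E$ that is surjective on $\pi_i$. Its cofibre has Tor-amplitude in $[i+1,i']$. Repeating this, we reach a shift of a vector bundle $\mathcal V$. The pairing $\sigma$ vanishes for constant families. It is additive in cofibre sequences of families, by additivity of traces of filtered endomorphisms. Hence $\sigma_{\mathcal V}=\pm\sigma_{\mathcal E}$.

The second coefficient of the characteristic polynomial is an invariant quadratic form on $\mathfrak{gl}_n$, with polarization $\tr(a)\tr(b)-\tr(ab)$. Lemmas \ref{lem:BG} and \ref{lem:int}, applied to $\mathcal V$, turn it into a class in $\pi_1\cZ_2(B)$ killed by $\epsilon_h$. The underlying pairing of an integrated form is given by cup product and $\tau$ \cite[proof of Theorem 6.7]{Fu}. So the symbol of this class is $\pm\sigma_{\mathcal V}$ plus a pairing that depends only on $\tr\varkappa(a)\in H^2(Y,\cO_Y)$ and $\tr\varkappa(b)\in H^1(Y,\cO_Y)$.

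\emph{Removing the second term.} Let $\mathrm{Pic}$ be the derived Picard scheme of line bundles rigidified at a point of $Y$. The second term is pulled back along the map $X\to\mathrm{Pic}$ given by $\det\mathcal V$. It is thus enough to show that, at a closed point of $\mathrm{Pic}$, every pairing is the symbol of a class killed by $\epsilon_h$ on some neighbourhood.

Apply Lemma \ref{lem:pres} to $\mathrm{Pic}$. Its truncation is a group scheme, so it has locally free $\Omega^1$. Since the embedding in $\spec R$ is minimal, the ideal $(s)$ is then stable under derivations near the point. By Cartier descent it is generated by $p$-th powers. Two generating $r$-tuples of an ideal in a local ring differ by an invertible matrix, so we may assume that every $s_i$ is a $p$-th power, possibly zero. For $t\in R$ vanishing at the point, the form
\[dy_i\wedge dt\quad(h=0),\qquad\text{or}\qquad\dlog(1+y_i)\wedge\dlog(1+t)\quad(h=1),\]
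is defined near both sections and is killed by $\epsilon_h$, $s^*$ and $0^*$. Construction \ref{c:loop} turns it into a class killed by $\epsilon_h$, with symbol $dy_i\otimes dt$. Every pairing is a sum of such symbols.
\end{proof}

\end{document}
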